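\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mO}{\mathcal O}
\newcommand{\La}{\Lambda}
\newcommand{\RG}{R\Gamma}
\newcommand{\is}{\simeq}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\IC}{IC}
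\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Deformations of constructible sheaves and a universal Jacquet functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a flag variety of a complex reductive group. We classify all constructible complexes on $X$ up to deformation, with limits taken by nearby cycles. Each deformation class contains exactly one Schubert-constructible complex, so the classes are the objects of the derived category of category $\mO$. This representative is computed by a $t$-exact functor which extends the geometric Jacquet functor, and which is a general translation followed by two averaging functors. As applications, we obtain a K\"unneth formula for the cohomology of the intersection of any two subvarieties of $X$ in general position, and an exact product on category $\mO$ which lifts Schubert calculus. We also describe the deformation classes on any variety with an action of a connected solvable group, in particular on symmetric spaces.
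\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Some notation}
Let $G$ be a connected complex reductive group, with opposite Borel subgroups $B=TU$ and $\bar B=T\bar U$. Let $w_0\in G$ represent the longest element of the Weyl group. Fix a partial flag variety $X=G/P$, of dimension $d$, and a cocharacter $\gamma:\bG_m\to T$ which pairs negatively with the roots of $U$.

Fix a field $\La$. For a complex variety $Y$, let $D(Y)$ be the bounded derived category of constructible sheaves of $\La$-vector spaces. Let $D_U(X)\subset D(X)$ consist of the complexes which are constructible along the $U$-orbits, and let $\mO\subset D_U(X)$ be the subcategory of perverse sheaves. For $\La=\bC$, this is the principal block of (parabolic) category $\mO$, and $D_U(X)\is D^b(\mO)$ by \cite{BGS}. The averaging functors
\[\Av:D(X)\to D_{\bar U}(X),\qquad \av:D(X)\to D_U(X)\]
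are, respectively, the left and the right adjoint of the inclusion. We write $gF:=g_*F$ for $g\in G$.

\subsection{Main result}
The geometric Jacquet functor of Emerton, Nadler and Vilonen \cite{ENV} degenerates the sheaf attached to a Harish-Chandra module into an object of $\mO$. Chen and Yom Din \cite{CY} showed that this limit is also a composition of two averaging functors. In this paper we show that every sheaf has such a limit, that the limit does not depend on the degeneration, and that it is a complete deformation invariant.

A \textbf{family} on $Y$ is an object $\mF\in D(Y\times C)$, where $C$ is a smooth connected curve. Its \textbf{member} at $c\in C$ is the complex of nearby cycles
\[\mF_c:=\psi_s\mF\in D(Y),\]
where $s$ is a local parameter at $c$. For almost all $c$ this is just the restriction to $Y\times\{c\}$. \textbf{Algebraic equivalence} is the equivalence relation generated by $\mF_c\sim\mF_{c'}$. Allowing only $C=\bP^1$ gives \textbf{rational equivalence}. We call $F,F'\in D(X)$ \textbf{numerically equivalent} if, for every $E\in D(X)$ and general $g\in G$,
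\[\dim H^i(X,F\otimes gE)=\dim H^i(X,F'\otimes gE)\quad\text{for all }i.\]
The limit functor $L_\gamma$ of \cite{ENV,CY} sends $F$ to the member at $t=0$ of the family $t\mapsto\gamma(t)F$.

\begin{thm}\label{main}\
\begin{enumerate}
\item Every $F\in D(X)$ is algebraically equivalent to an object $JF\in D_U(X)$, which is unique up to isomorphism.
\item The assignment $F\mapsto JF$ comes from a conservative, perverse $t$-exact functor $J:D(X)\to D_U(X)$. For $g$ in a dense open subset of $G$, depending on $F$,
\[JF\is L_\gamma(gF)\is\av\circ\Av(gF).\]
\item Rational, algebraic and numerical equivalence coincide on $D(X)$.
\end{enumerate}
\end{thm}

No equivariance or transversality is assumed, either of the sheaves or of the families. The theorem lifts to sheaves the statement that the Schubert varieties form a basis of the Chow group of $X$. Note that it determines $JF$ as an object, with all of its extensions, and not only its class in the Grothendieck group.

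\begin{corollary}\label{HC}
Let $(G,K)$ be a symmetric pair, with $B$ contained in a minimal $\theta$-split parabolic subgroup. On $K$-equivariant complexes on $G/B$, the functor $J$ is the geometric Jacquet functor. Thus the Jacquet module is the only object of $\mO$ to which a Harish-Chandra sheaf can be deformed.
\end{corollary}

\begin{remark}
For $K$-equivariant $F$, the formula in (2) is \cite[theorem 6.2]{CY}, with the equivariance of the limit forgotten. That paper also treats any subgroup which is adapted to a Matsuki datum, and proves the conservativity of $\Av$ on sheaves transversal to the cells. Chen, Gaitsgory and Yom Din \cite{CGY} prove the exactness of the composition of averaging functors on modules which are finitely generated over the nilradical. The main new points of theorem \ref{main} are the uniqueness in (1), and (3). The idea of translating generically before degenerating comes from the theory of initial ideals and Hilbert schemes \cite{Ga,Ha}.
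\end{remark}

\subsection{A K\"unneth formula and a product on category $\mO$}
Schubert calculus computes the homology class of a general intersection $Y\cap gZ$ from the classes of $Y$ and $Z$. Our first application computes its cohomology groups. Put $I:=\av\circ\, w_0:D_U(X)\to D_U(X)$, the long intertwining functor.

\begin{thm}\label{kunneth}
For $F,E\in D(X)$ and general $g\in G$,
\[\RG(X,F\otimes gE)\is\RG(X,JF\otimes w_0JE),\qquad \RHom(F,gE)\is\RHom(JF,I(JE)).\]
In particular, for closed subvarieties $Y,Z\subset X$ with arbitrary singularities,
\[H^*(Y\cap gZ,\La)\is H^*(X,J\La_Y\otimes w_0J\La_Z).\]
\end{thm}

So all extension groups between sheaves in general position are computed in category $\mO$. The theorem also holds with integer coefficients (remark \ref{coefficients}). At the level of Euler characteristics it follows from Sch\"urmann's intersection formula \cite{S2} and the orthogonality relations of \cite{AMSS}.

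The second application transports the intersection product to $\mO$. For $A,A'\in D_U(X)$ put
\[A\odot A':=J(A\otimes w_0A')[-d].\]
Let $\IC_w\in\mO$ be the simple object supported on the Schubert variety $X_w$.

\begin{thm}\label{product}\
\begin{enumerate}
\item The product $\odot$ restricts to a bifunctor $\mO\times\mO\to\mO$ which is exact in each variable. Up to isomorphisms of functors, it is commutative and associative, with unit $\La_X[d]$.
\item For $F,E\in D(X)$ and general $g$, one has $J(F\otimes gE)[-d]\is JF\odot JE$.
\item Put $m=\dim X_u+\dim X_v-d$. The support of $\IC_u\odot\IC_v$ has dimension at most $m$. If $\dim X_w=m$, the multiplicity of $\IC_w$ in it is the coefficient of $[X_w]$ in $[X_u]\cdot[X_v]$.
\item If $A,A'\in\mO$ and $A'$ has a standard (resp. costandard) filtration, then so does $A\odot A'$. In particular, the product of a standard and a costandard object is tilting.
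\end{enumerate}
\end{thm}

We do not claim that the associativity isomorphisms can be chosen to satisfy the pentagon identity. The proof of (4) uses Artin vanishing in the manner of Sch\"urmann, Simpson and Wang \cite{SSW}. Tilting sheaves were first constructed as limits by Nadler \cite{N1}.

\subsection{Symmetric spaces and other varieties}
Let a connected group $H$ act on a variety $Y$. A complex is \textbf{$H$-monodromic} if its cohomology sheaves are locally constant on every orbit. An \textbf{$H$-family} is a family $\mF\in D(Y\times C)$, together with an action of $H$ on $C$, such that $\mF$ is monodromic for the diagonal action. Its members at the $H$-fixed points of $C$ are $H$-monodromic. \textbf{$H$-equivalence} is generated by declaring these members equivalent.

\begin{thm}\label{solvable}
Let a connected solvable group $H$ act on a variety $Y$. Every object of $D(Y)$ is rationally equivalent to an $H$-monodromic one. Two $H$-monodromic objects are algebraically equivalent if and only if they are $H$-equivalent.
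\end{thm}

\begin{corollary}\label{finite orbits}
Suppose moreover that $H$ has finitely many orbits on $Y$. Then rational and algebraic equivalence coincide on $D(Y)$. The classes are the isomorphism classes of $H$-monodromic objects, modulo the relations $\mF_0\sim\mF_\infty$ for $H$-families over $\bP^1$ on which $H$ acts by a nontrivial character. If $H$ is unipotent, there are no relations.
\end{corollary}

With $H=B$, this applies to symmetric spaces, to their wonderful compactifications, and to all spherical varieties. The corresponding statements for algebraic cycles are due to Hirschowitz \cite{Hi} and to Fulton, MacPherson, Sottile and Sturmfels \cite{FMSS}.

\subsection{}
The paper is organized as follows.

In section 2, we fix conventions and list the standard facts that we use.

In section 3, we prove the \textbf{conservation principle} (theorem \ref{conservation}): the cohomology of a general intersection does not change when one of the sheaves moves in a family. It takes the place of the transversal fully faithfulness of \cite{CY}.

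In section 4, we construct $J$ as a limit functor. In section 5, we deduce the formula for $J$ and the classification.

In section 6, we prove theorems \ref{kunneth} and \ref{product}.

In section 7, we prove theorem \ref{solvable}. There is no general position argument in this setting. Instead, we join two iterated limits by a chain of exceptional curves. The fact about commuting nearby cycles that this requires is derived in appendix A.

\section{Conventions and recollections}

\subsection{General conventions}
Varieties are complex, groups are linear algebraic, and sheaves are algebraically constructible in the classical topology. All functors are derived, and $\bD$ is Verdier duality. A complex is \emph{lisse} if its cohomology sheaves are locally constant. A statement holds for a \emph{general} point if it holds on a Zariski dense open subset, which may depend on the sheaves involved. Since $X$ is proper,
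\begin{equation}\label{hom}
\RHom(F,E)\is\RG(X,F\otimes\bD E)^\vee\qquad(F,E\in D(X)).
\end{equation}

\subsection{Parallel transport and generic stalks}\label{transport}
Let $W$ be an interval or an open ball, and $p:Y\times W\to Y$ the projection. If a bounded complex $\mG$ is lisse on every fiber of $p$, then $p^*p_*\mG\to\mG$ is an isomorphism \cite[proposition 2.7.8]{KS}. This identifies the restrictions of $\mG$ to the slices $Y\times\{w\}$, functorially in $\mG$. We call this identification \emph{parallel transport}.

A full triangulated subcategory is \emph{small} if it is generated by finitely many objects. Let $S$ be smooth and irreducible. Let $\Phi$ be a functor from a product of small categories to $D(S)$, triangulated in each variable. On some dense open subset of $S$, the values of $\Phi$ on the generators are lisse, and hence so are all of its values. This subset is path connected, so the stalks of $\Phi$ at its points are isomorphic functors. We call any one of them the \emph{generic stalk} of $\Phi$.

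An isomorphism is called \emph{natural} if, whenever its arguments are restricted to small subcategories, it can be chosen to be an isomorphism of functors.

\subsection{Nearby cycles}
For a function $u$, we write $\psi_u$ for the unshifted nearby cycles functor. It depends only on the pullback of its argument to the covering $\{u=e^\tau\}$ of the locus $u\neq0$. We use the following facts (see \cite{KS,MS,S1}).
\begin{enumerate}
\item[(N1)] The functor $\psi_u$ commutes with proper direct image, with smooth inverse image, and with external product by a fixed complex. The functor $\psi_u[-1]$ is $t$-exact and commutes with $\bD$.
\item[(N2)] If $\varphi$ is a unit which has a logarithm, then $\psi_{\varphi u}\is\psi_u$, because the two coverings are isomorphic. In particular, members of families are well defined up to isomorphism.
\item[(N3)] (Generic base change.) Let $\mG$ be a complex on a variety over a smooth irreducible $S$. For general $\sigma\in S$, restriction of $\mG$ to the fiber over $\sigma$ commutes with direct image under a given $S$-morphism, and with nearby cycles for a given function. After a shift by $[-\dim S]$, it commutes with $\bD$ and preserves perversity.
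\end{enumerate}
Fact (N3) holds because a general fiber is transversal to an adapted Whitney stratification; see \cite[\S4.3]{S1}.

\subsection{Monodromic sheaves}
Let $H$ be connected and $F$ be $H$-monodromic. Parallel transport along a path from $1$ to $h\in H$ gives an isomorphism $hF\is F$, functorial in $F$.

\begin{lemma}\label{rigid}
Suppose that $H$ has finitely many orbits on $Y$, and acts trivially on a smooth irreducible variety $S$. If $\mG\in D(Y\times S)$ is $H$-monodromic, there is a dense open $S^\circ\subset S$ such that $\mG$ is lisse on $\{y\}\times S^\circ$ for every $y\in Y$.
\end{lemma}
\begin{proof}
Choose $S^\circ$ which works for one point in each orbit, and use $h\mG\is\mG$.
\end{proof}

\subsection{Schubert cells}
For a fixed point $w\in X^T$, let $j_w:C_w=Uw\to X$ and $j^w:C^w=\bar Uw\to X$ be the two cells through $w$. They are affine spaces of complementary dimensions, and $X_w=\overline{C_w}$. As $C_w$ is a $B$-orbit, the objects of $D_U(X)$ are $B$-monodromic. The category $D_U(X)$ is small: it is generated by the objects $j_{w!}\La$, and also by the objects $j_{w*}\La$. The same applies to $D_{\bar U}(X)$.

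The standard objects of $\mO$ are $\Delta_w=j_{w!}\La[\dim C_w]$, and the costandard objects are their duals. An object $A\in\mO$ has a standard filtration if and only if each stalk $A_w$ is concentrated in degree $-\dim C_w$ (see \cite[\S1]{BBM}).

\section{The conservation principle}

\subsection{Two kinds of families}

\begin{lemma}\label{constant}
Let $\mF\in D(Y\times C)$, and let $C^\circ\subset C$ be dense and open. If $\mF$ is lisse on $\{y\}\times C^\circ$ for all $y$, then all members of $\mF$ are isomorphic.
\end{lemma}
\begin{proof}
By parallel transport, the restrictions to $Y\times\{c\}$, $c\in C^\circ$, are isomorphic to a single object $F$. Over the universal cover of a small punctured disc around any point of $C$, the complex $\mF$ is the pullback of $F$, by \S\ref{transport}. So its nearby cycles are $F$.
\end{proof}

\begin{example}[\emph{orbit families}]\label{orbit}
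Let $R=\bG_a$ or $\bG_m$ act on $Y$. Pull $F\in D(Y)$ back along $(y,r)\mapsto r^{-1}y$, and extend by zero from $Y\times R$ to $Y\times\bP^1$. We denote this family by $r\mapsto rF$. Its member at $r\in R$ is $rF$, since the automorphism $(y,r)\mapsto(r^{-1}y,r)$ identifies it with a constant family over $R$.

The group $G$ is generated by such subgroups $R$. Hence $F$, $gF$ and $L_\gamma(gF)$ are rationally equivalent for all $F\in D(X)$ and $g\in G$.
\end{example}

\subsection{General intersections}
Consider the maps
\[G^n\xleftarrow{\ p\ }G^n\times X\xrightarrow{\ \mu\ }X^n,\qquad \mu(g_1,\dots,g_n,x)=(g_1^{-1}x,\dots,g_n^{-1}x).\]
The projection $p$ is proper. The map $\mu$ is smooth, because $X$ is homogeneous. For $F_i\in D(X)$ put
\[M(F_1,\dots,F_n):=p_*\mu^*(F_1\boxtimes\dots\boxtimes F_n)\in D(G^n).\]
Its stalk at $(g_1,\dots,g_n)$ is $\RG(X,g_1F_1\otimes\dots\otimes g_nF_n)$.

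\begin{definition}
We denote the generic stalk of $M(F_1,\dots,F_n)$ by $\gen{F_1,\dots,F_n}$.
\end{definition}

Up to natural isomorphism, this bracket is symmetric, and it does not change if some $F_i$ is replaced by a translate. The complex $M$ is invariant under diagonal left translations. We may therefore compute the bracket with one $g_i$ equal to $1$ and the others general.

\begin{thm}[\emph{Conservation principle}]\label{conservation}
Let $\mF\in D(X\times C)$ be a family, and $c,c'\in C$. There is an isomorphism
\[\gen{\mF_c,F_2,\dots,F_n}\is\gen{\mF_{c'},F_2,\dots,F_n},\]
natural in $\mF,F_2,\dots,F_n$.
\end{thm}
\begin{proof}
Restrict all arguments to small subcategories. Multiplying $p$ and $\mu$ by $\id_C$, we obtain a complex $\mathcal M=M(\mF,F_2,\dots,F_n)$ on $G^n\times C$. Let $s$ be a local parameter at $c$. By the three compatibilities in (N1),
\[\psi_s\mathcal M\is M(\mF_c,F_2,\dots,F_n),\]
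functorially in all arguments.

Let $\Omega\subset G^n\times C$ be a dense open subset on which all the complexes $\mathcal M$ are lisse. The components of its complement, other than $G^n\times\{c\}$, meet $G^n\times\{c\}$ in a proper closed subset. So for general $\mathbf g\in G^n$ there are a ball $W\ni\mathbf g$ and a punctured disc $\Delta^*$ around $c$ with $W\times\Delta^*\subset\Omega$. The stalk of $\psi_s\mathcal M$ at $\mathbf g$ is then functorially isomorphic to the stalk of $\mathcal M$ at a point of $W\times\Delta^*$.

Thus $\gen{\mF_c,F_2,\dots,F_n}$ is the generic stalk of $\mathcal M$. The same holds for $c'$.
\end{proof}

\begin{lemma}\label{compute}\
\begin{enumerate}
\item For $A\in D_U(X)$ and $E\in D_{\bar U}(X)$, one has $\gen{A,E}\is\RG(X,A\otimes E)$ naturally.
\item For $F\in D(X)$ and general $g$, one has $\gen{F,j^w_*\La}\is\RG(C^w,gF)$. If $F\in D_U(X)$, this is the stalk $F_w$.
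\item If $F,E$ are perverse and $g$ is general, then $F\otimes gE[-d]$ is perverse, and its dual is $\bD F\otimes g\bD E[-d]$. If $F,E\in\mO$, this holds for $g=w_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A general $g$ can be written as $\bar bb$ with $\bar b\in\bar B$ and $b\in B$. Then
\[\RG(X,gA\otimes E)\is\RG(X,bA\otimes\bar b^{-1}E)\is\RG(X,A\otimes E).\]

(2) We have $F\boxtimes j^w_*\La\is(\id\times j^w)_*(F\boxtimes\La)$. Pull this back along the smooth map $\mu$ and apply (N3) over $G^2$. We get $gF\otimes j^w_*\La\is j^w_*(gF|_{C^w})$ for general $g$, which gives the first claim. If $F\in D_U(X)$, writing $g=\bar bb$ gives $\RG(C^w,gF)\is\RG(C^w,F)$. The cocharacter $\gamma$ contracts $C^w$ to $w$, and $F$ is $\gamma$-monodromic. Hence $\RG(C^w,F)\is F_w$.

(3) The complex $\mu^*(F\boxtimes E)[2\dim G-d]$ is perverse, and its formation commutes with duality. Now apply (N3). If $F,E\in\mO$, write a general $g$ as $bw_0b'$; then $F\otimes gE\is b(F\otimes w_0E)$.
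\end{proof}

\section{The generic limit functor}

We first take the limit of all translates of $F$ at once. Let $m:X\times G\times\bG_m\to X$ be given by $m(x,g,t)=g^{-1}\gamma(t)^{-1}x$, and put
\[\Psi(F):=\psi_t(m^*F)\in D(X\times G).\]

\begin{lemma}\label{galligo}
The complex $\Psi(F)$ is $U$-monodromic, where $U$ acts on the factor $X$ only.
\end{lemma}
\begin{proof}
By the choice of $\gamma$, the map $(u,t)\mapsto\gamma(t)^{-1}u\gamma(t)$ extends to $U\times\bA^1\to U$, with value $1$ at $t=0$. So
\[u\cdot(x,g,t):=(ux,\ \gamma(t)^{-1}u\gamma(t)g,\ t)\]
is an action of $U$ on $X\times G\times\bA^1$. It preserves both $t$ and $m$. The action map $a$ and the projection $\mathrm{pr}$ are smooth, so (N1) gives $a^*\Psi(F)\is\mathrm{pr}^*\Psi(F)$. At $t=0$ the action is $u\cdot(x,g)=(ux,g)$.
\end{proof}

By lemma \ref{rigid} and parallel transport, the restrictions $\Psi(F)|_{X\times\{g\}}\in D_U(X)$ for general $g$ are naturally isomorphic to each other. By (N3), they are naturally isomorphic to $L_\gamma(gF)$.

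To obtain one functor on all of $D(X)$, we replace the general point by an arc. Choose analytic coordinates on a polydisc of radius $2$ centered at $1\in G$. Choose positive reals $a_1,\dots,a_{\dim G}$ which are linearly independent over $\mathbb Q$, and put
\[\alpha:(0,1)\to G,\qquad\alpha(\epsilon)=(\epsilon^{a_1},\dots,\epsilon^{a_{\dim G}}).\]
A nonzero convergent power series has a unique term of lowest order along $\alpha$. Hence any Zariski dense open subset of $G$ contains $\alpha(\epsilon)$ for all small $\epsilon$.

\begin{definition}
Let $j$ and $i$ be the inclusions of $X\times(0,1)$ and $X\times\{0\}$ in $X\times[0,1)$. The \emph{generic limit functor} is
\[J:=i^*j_*(\id\times\alpha)^*\Psi.\]
\end{definition}

\begin{prop}\label{J}\
\begin{enumerate}
\item The functor $J$ takes values in $D_U(X)$, and $JF\is L_\gamma(gF)$ naturally for general $g$.
\item The functor $J$ is $t$-exact, $J\bD F\is\bD JF$, and $JF$ is rationally equivalent to $F$.
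\item One has $\gen{F_1,F_2,\dots,F_n}\is\gen{JF_1,F_2,\dots,F_n}$ naturally.
\item One has $(JF)_w\is\RG(C^w,gF)$ for general $g$.
\item The functor $J$ is conservative, and does not increase the dimension of supports.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For small $\epsilon_0$, the arc $\alpha((0,\epsilon_0))$ lies in the open set given by lemma \ref{rigid} for $\Psi(F)$. By \S\ref{transport}, the complex $(\id\times\alpha)^*\Psi(F)$ is pulled back from $X$ over this interval. So $JF\is\Psi(F)|_{X\times\{\alpha(\epsilon)\}}$ for small $\epsilon$, and the claim follows from the discussion above.

(2) This follows from (1), (N1) and example \ref{orbit}.

(3) Fix $g$ which is general for a small subcategory containing $F_1$. Apply theorem \ref{conservation} to the members at $t=1$ and $t=0$ of the family $t\mapsto\gamma(t)gF_1$.

(4) Combine (3) with lemma \ref{compute}(2).

(5) Let $F\neq0$ have support $Z$, of dimension $e$. Let $Z^\circ\subset Z$ be a dense open subset on which all stalks of $F$ are nonzero. We use Kleiman's transversality theorem \cite{Kl}. If $\dim C_w>e$, then $gZ\cap C^w=\emptyset$ for general $g$, so $(JF)_w=0$ by (4). The class of $Z$ in $H_{2e}(X,\mathbb Z)$ is nonzero, so it pairs nontrivially with $\overline{C^w}$ for some $w$ with $\dim C_w=e$. For this $w$ and general $g$, the set $gZ\cap C^w$ is finite, nonempty and contained in $gZ^\circ$. So $(JF)_w\ne0$.
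\end{proof}

\section{The formula and the classification}

\subsection{The formula}
The next proposition is known (\cite{BBM}, \cite[theorem 5.2]{CY}). We include a proof which works for all our coefficients.

\begin{prop}\label{radon}
The adjoint functors $\Av:D_U(X)\rightleftarrows D_{\bar U}(X):\av$ are inverse equivalences.
\end{prop}
\begin{proof}
Let $A\in D_U(X)$. By \eqref{hom} and lemma \ref{compute}, $\RHom(A,j^w_!\La)$ is a shift of $(A_w)^\vee$. Take $A=j_{v!}\La$. We find that $j_v^!\av(j^w_!\La)$ vanishes for $v\ne w$, and is a shift of $\La$ for $v=w$. Hence $\av(j^w_!\La)\is j_{w*}\La[b]$ for some $b$. Exchanging $U$ with $\bar U$ and dualizing, we get $\Av(j_{w*}\La)\is j^w_!\La[a]$ for some $a$.

Put $A=j_{w*}\La$. Adjunction identifies $\RHom(A,\av\Av A)=\La[a+b]$ with $\RHom(\Av A,\Av A)=\La$, and sends the unit to the identity. So $a+b=0$, and the unit is an isomorphism on $A$. In the same way, the counit is an isomorphism on $j^w_!\La$. These objects generate the two categories.
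\end{proof}

By lemma \ref{compute}(1) and \eqref{hom}, we have $\gen{A,\bD E}^\vee\is\RHom(\Av A,E)$ for $A\in D_U(X)$ and $E\in D_{\bar U}(X)$. Since $D_{\bar U}(X)$ is small, a natural isomorphism is functorial on all of it. The Yoneda lemma and proposition \ref{radon} therefore give:

\begin{lemma}\label{yoneda}
Let $A,A'\in D_U(X)$. An isomorphism $\gen{A,E}\is\gen{A',E}$ which is natural in $E\in D_{\bar U}(X)$ yields an isomorphism $A\is A'$. If the first is natural in further variables, so is the second.\qed
\end{lemma}

\begin{proof}[Proof of theorem \ref{main}(1) and (2)]
For $E\in D_{\bar U}(X)$ and general $g$, we have natural isomorphisms
\[\RHom(\Av JF,E)\is\gen{JF,\bD E}^\vee\is\gen{F,\bD E}^\vee\is\RHom(gF,E)\is\RHom(\Av(gF),E).\]
The first was noted above, the second is proposition \ref{J}(3), the third is \eqref{hom}, and the last is adjunction. So $\Av JF\is\Av(gF)$. Applying $\av$ gives $JF\is\av\Av(gF)$. Together with proposition \ref{J}, this proves (2) and the existence statement in (1).

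Now suppose that $A\in D_U(X)$ is algebraically equivalent to $F$, and hence to $JF$. Apply theorem \ref{conservation} to each family in a chain which joins them. We get $\gen{A,E}\is\gen{JF,E}$, naturally in $E$. By lemma \ref{yoneda}, $A\is JF$.
\end{proof}

\begin{proof}[Proof of corollary \ref{HC}]
Let $MAN\supset B$ be the minimal $\theta$-split parabolic subgroup, in the notation of \cite{CY}. Then $U\subset MN$. The geometric Jacquet functor is the limit functor $L_{\gamma'}$ for a cocharacter $\gamma'$ of $A$. It sends $K$-equivariant complexes to $MN$-equivariant ones (\cite{AM}, \cite[\S\S4,6]{CY}). As $K$ has finitely many orbits, the $K$-equivariant complexes lie in a small subcategory. Theorem \ref{conservation} gives $\gen{L_{\gamma'}F,E}\is\gen{F,E}\is\gen{JF,E}$ naturally, and lemma \ref{yoneda} gives $L_{\gamma'}\is J$.
\end{proof}

In this setting $\bar BK$ is dense in $G$, so $\Av(gF)\is\Av(F)$ for general $g$. This is why no translation appears in the formula of \cite{CY}.

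\subsection{Numerical equivalence}
The following lemma is a triangulated form of a theorem of Auslander \cite{Au}.

\begin{lemma}\label{auslander}
An object $A\in D_{\bar U}(X)$ is determined up to isomorphism by the numbers $\dim\Hom(A,E)$, for $E\in D_{\bar U}(X)$.
\end{lemma}
\begin{proof}
The category has finite dimensional total Ext groups and a bounded $t$-structure, so it is Krull--Schmidt. It has the full exceptional collection $\{j^w_!\La\}$, and hence a Serre functor $\mathbb S$ \cite{BK}.

Let $Z$ be indecomposable. Choose a nonzero linear form $\tau$ on $\End(Z)$ which vanishes on the radical. It corresponds to a morphism $Z\to\mathbb SZ$, whose cone we call $Q$. Let $r_i$ be the rank of $\Hom(A,Z[i])\to\Hom(A,\mathbb SZ[i])$. Then $r_i=0$ for $i\ll0$, and
\[\dim\Hom(A,Q[i])=\dim\Hom(A,\mathbb SZ[i])+\dim\Hom(A,Z[i+1])-r_i-r_{i+1}.\]
So the given numbers determine $r_0$.

By Serre duality, $r_0$ is the rank of the pairing $(f,e)\mapsto\tau(f\circ e)$ on $\Hom(A,Z)\times\Hom(Z,A)$. This rank is additive in $A$. It is zero if $A$ is indecomposable and not isomorphic to $Z$. For $A=Z$, it is the dimension of the division algebra $\End(Z)/\mathrm{rad}$. Thus $r_0$ determines the multiplicity of $Z$ in $A$.
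\end{proof}

\begin{proof}[Proof of theorem \ref{main}(3)]
Rational equivalence implies algebraic equivalence, which implies numerical equivalence by theorem \ref{conservation}. Let $F$ and $F'$ be numerically equivalent. Since $\RHom(\Av JF,E)\is\gen{F,\bD E}^\vee$, lemma \ref{auslander} gives $\Av JF\is\Av JF'$. So $JF\is JF'$. By proposition \ref{J}(2), $F$ and $F'$ are rationally equivalent.
\end{proof}

\begin{example}
For $X=\bP^1$, the category $\mO$ has five indecomposable objects. Only two of them have $H^{\pm1}(X,-)=0$: the skyscraper $\delta$, and the tilting sheaf $\Xi$ of generic rank one, for which $\RG(X,\Xi)=0$. Let $F$ be the intersection complex of a nontrivial irreducible local system of rank $r$, with any number of punctures. The functor $J$ preserves the generic rank and $\RG(X,-)$. Hence
\[JF\is\Xi^{\oplus r}\oplus\delta^{\oplus h},\qquad h=\dim H^0(X,F).\]
So two such sheaves can be deformed into each other exactly when they have the same $r$ and $h$.
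\end{example}

\begin{remark}\label{coefficients}
We used that $\La$ is a field only for the statements on perversity and on numerical equivalence. Theorem \ref{main}(1), the formula for $J$, and theorem \ref{kunneth} hold for $\La=\mathbb Z$, with the same proofs.

The characteristic of the ground field does matter. In characteristic $p$, take the Artin--Schreier sheaf $\mathcal L(x/t)$ and extend it by zero to a family on $\bP^1$. Its nearby cycles at $t=0$ vanish on $\bA^1$ \cite[\S2.4]{KL}, and then also at infinity, since the total cohomology is zero. So the conservation principle fails there.
\end{remark}

\section{Applications to intersections}

\subsection{The K\"unneth formula}

\begin{proof}[Proof of theorem \ref{kunneth}]
We have $w_0JE\in D_{\bar U}(X)$. Proposition \ref{J}(3), applied to both arguments, and lemma \ref{compute}(1) give
\[\RG(X,F\otimes gE)\is\gen{F,E}\is\gen{JF,JE}\is\gen{JF,w_0JE}\is\RG(X,JF\otimes w_0JE).\]
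Now replace $E$ by $\bD E$ and dualize. By \eqref{hom} and proposition \ref{J}(2),
\[\RHom(F,gE)\is\RHom(JF,w_0JE)\is\RHom(JF,\av(w_0JE)).\qedhere\]
\end{proof}

The following consequence involves only the sections of $Y$ and $Z$ by general Schubert cells.

\begin{corollary}
Let $Y,Z\subset X$ be closed subvarieties, and let $g$ be general. There is a spectral sequence converging to $H^*(Y\cap gZ)$ whose first page, with its total grading, is
\[\bigoplus_{v,w\in X^T}H^*_c(C_w\cap C^v)\otimes H^*(gY\cap C^w)\otimes H^*(gZ\cap C_v).\]
\end{corollary}
\begin{proof}
Filter $X$ by closed subsets whose successive differences are the open Richardson varieties $C_w\cap C^v$. By proposition \ref{J}(4), $J\La_Y$ is constant on the contractible cell $C_w$, with value $\RG(gY\cap C^w)$. Likewise, $w_0J\La_Z$ is constant on $C^v$, with value $\RG(gZ\cap C_v)$. Take the spectral sequence of the filtration for $J\La_Y\otimes w_0J\La_Z$.
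\end{proof}

\subsection{The product}

\begin{lemma}\label{key}
For $A,A'\in D_U(X)$ and $F_i\in D(X)$, one has naturally
\[\gen{A\odot A',F_3,\dots,F_n}\is\gen{A,A',F_3,\dots,F_n}[-d].\]
\end{lemma}
\begin{proof}
By proposition \ref{J}(3), the left side is
\[\RG(X,hA\otimes hw_0A'\otimes g_3F_3\otimes\dots\otimes g_nF_n)[-d]\]
for general $(h,g_3,\dots,g_n)$. For $b,b'\in B$, we may replace $A$ by $bA$ and $A'$ by $b'A'$. The map $G\times B\times B\to G^2$ given by $(h,b,b')\mapsto(hb,hw_0b')$ is dominant. So we can make our choices in such a way that $(hb,hw_0b',g_3,\dots,g_n)$ is general too.
\end{proof}

\begin{proof}[Proof of theorem \ref{product}]
Throughout, $E'$ runs over $D_{\bar U}(X)$.

(1) By lemma \ref{compute}(3) and the $t$-exactness of $J$, the product preserves $\mO$. It is triangulated in each variable, so it is exact on $\mO$. Lemma \ref{key} and the symmetry of the bracket give natural isomorphisms
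\[\gen{(A\odot A')\odot A'',E'}\is\gen{A,A',A'',E'}[-2d]\is\gen{A\odot(A'\odot A''),E'},\]
\[\gen{A\odot A',E'}\is\gen{A'\odot A,E'},\qquad\gen{A\odot\La_X[d],E'}\is\gen{A,E'}.\]
Now apply lemma \ref{yoneda}.

(2) The map $(h,g)\mapsto(h,hg)$ is an automorphism of the variety $G^2$. So for general $g$ we have, naturally in $E'$,
\[\gen{J(F\otimes gE),E'}\is\gen{F\otimes gE,E'}\is\gen{F,E,E'}\is\gen{JF,JE,E'}\is\gen{JF\odot JE,E'}[d].\]
Apply lemma \ref{yoneda} again.

(3) The perverse sheaf $\IC_u\otimes w_0\IC_v[-d]$ is supported on $Z=X_u\cap w_0X_v$. This is a generically transversal intersection, empty or of dimension $m$, and the sheaf is generically $\La[m]$ on it. The bound on the support follows from proposition \ref{J}(5). For $\dim X_w=m$, the multiplicity of $\IC_w$ is therefore the dimension of the stalk at $w$. By proposition \ref{J}(4), this is the number of points of $gZ\cap C^w$. By Kleiman's theorem, it equals the coefficient of $[X_w]$ in $[Z]=[X_u]\cdot[X_v]$.

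(4) The product commutes with duality, by lemma \ref{compute}(3) and proposition \ref{J}(2). By exactness, it therefore suffices to show that $A\odot\Delta_v$ has a standard filtration. This object is perverse, so its stalk at $w$ lies in degrees $\le-\dim C_w$.

For the opposite bound, put $\nabla=w_0j^w_*\La[\dim C^w]\in\mO$ and $Q=A\odot\nabla\in\mO$. Lemmas \ref{compute}(2) and \ref{key} give
\[(A\odot\Delta_v)_w[-\dim C_w]\is\gen{A,\Delta_v,\nabla}[-2d]\is\gen{\Delta_v,Q}[-d]\is\RG_c(C_v,\Delta_v\otimes gQ[-d])\]
for general $g$. The last term is the compactly supported cohomology of a perverse sheaf on an affine variety. By Artin vanishing, it lies in degrees $\geq0$.
\end{proof}

\section{Solvable group actions}

\subsection{Monodromic nearby cycles}

\begin{lemma}\label{mon}
Let a connected group $H$ act on $Y$ and on a smooth variety $S$. Let $E\subset S$ be a smooth, locally closed, $H$-stable divisor, with reduced equation $u$ near $E$. If $\mG\in D(Y\times S)$ is $H$-monodromic, so is $\psi_u\mG\in D(Y\times E)$.
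\end{lemma}
\begin{proof}
Let $W\subset H$ be a ball around $1$. Let $a,p:W\times Y\times S\to Y\times S$ be the action and the projection. By \S\ref{transport}, $a^*\mG\is p^*\mG$. Near $W\times Y\times E$, the functions $u\circ a$ and $u\circ p$ differ by a unit. By (N1) and (N2), the complexes $a^*\psi_u\mG$ and $p^*\psi_u\mG$ are locally isomorphic. So $a^*\psi_u\mG$ is lisse along $W$, which proves the claim.
\end{proof}

In particular, the members of an $H$-family at fixed points are $H$-monodromic. We will also use the following observation. If $H$ acts on a smooth connected curve $C$ with at least two fixed points, then either the action is trivial, or $C=\bP^1$ and $H$ acts by a character.

\subsection{Proof of theorem \ref{solvable}}
Let $\Def_H(Y)$ be the set of $H$-monodromic objects modulo $H$-equivalence. For the trivial group, this is $D(Y)$ modulo algebraic equivalence. If $H\neq1$, write $H=H'\rtimes R$, with $H'$ connected and $R=\bG_a$ or $\bG_m$. We will show that the evident map
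\begin{equation}\label{forget}
\Def_H(Y)\to\Def_{H'}(Y)
\end{equation}
is bijective, and that its inverse is realized by a rational equivalence. The theorem then follows by induction on $\dim H$.

\emph{Step 1: the inverse map.} Let $H$ act on $\bP^1\supset R$ through its quotient $R$. Choose a point $o\in\bP^1\setminus R$; it is fixed by $H$. Let $F$ be $H'$-monodromic, and let $LF$ be the member at $o$ of the family $r\mapsto rF$.

The map $(y,r)\mapsto r^{-1}y$ sends $H$-orbits into $H'$-orbits. So this family is an $H$-family, and $LF$ is $H$-monodromic. The group $H'$ acts trivially on $\bP^1$, so $LF$ is $H'$-equivalent to $F$. Thus \eqref{forget} is surjective.

If $F$ is $H$-monodromic, then $LF\is F$ by lemma \ref{constant}. For injectivity, it therefore suffices to prove the following claim.

\smallskip
\emph{If $\mF$ is an $H'$-family over $C$, and $c\neq c'$ are fixed points, then $L(\mF_c)$ and $L(\mF_{c'})$ are $H$-equivalent.}
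\smallskip

\emph{Step 2: a family over a surface.} The group $H'$ acts on $C$ by a character, possibly trivial. Characters of $H'$ are invariant under conjugation by the connected group $H$. So we may extend the action to $H$ by letting $R$ act trivially.

Put $S=\bP^1\times C$. Pull $\mF$ back along
\[Y\times R\times C\to Y\times C,\qquad(y,r,z)\mapsto(r^{-1}y,z),\]
and extend by zero to obtain $\mG\in D(Y\times S)$. This map again sends $H$-orbits into $H'$-orbits, so $\mG$ is $H$-monodromic. Let $t$ be a coordinate on $\bP^1$ vanishing at $o$, and let $s$ be a local parameter at $c$. By smooth base change, $\psi_s\mG$ is the family $r\mapsto r\mF_c$ over $R$. Its member at $o$ is $L(\mF_c)$. The same holds at $c'$.

\emph{Step 3: a chain of curves.} Consider the chain
\[\bP^1\times\{c\},\qquad\{o\}\times C,\qquad\bP^1\times\{c'\}\]
in $S$. We call the intersection points of consecutive curves its \emph{nodes}. When a point of the surface is blown up, we replace the chain by its strict transform, and insert the exceptional curve if the point was a node. We continue to write $\mG$ for the pullback of $\mG$.

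By proposition \ref{commute}, after finitely many blow-ups we have
\begin{equation}\label{node}
\psi_u\psi_v\mG\is\psi_v\psi_u\mG
\end{equation}
at each node, where $u,v$ are any local equations of the two branches. Blowing up a point which is not a node does not change a neighbourhood of the nodes. So we may omit all such blow-ups. The remaining centers are fixed by $H$. Hence $H$ acts on the resulting surface, and preserves each curve and each node of the chain.

\emph{Step 4: walking along the chain.} The remaining blow-ups are toric in the coordinates $(t,s)$ at $(o,c)$, and likewise at $(o,c')$. So each exceptional curve $E$ has, away from the nodes, an equation $u_E$ which is a Laurent monomial in these coordinates. For the three original curves, we take $u_E$ to be $s$, $t$ and the parameter at $c'$.

Let $\mG_E$ be $\psi_{u_E}\mG$, extended by zero over the nodes. For each interior curve $E$ of the chain, $\mG_E$ is an $H$-family by lemma \ref{mon}. Its members at the two nodes on $E$ are therefore $H$-equivalent.

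Suppose that $E=\{u=0\}$ and $E'=\{v=0\}$ meet at a node, with toric coordinates $u,v$. Then $u_E=uv^k$ for some integer $k$. The functor $\psi_v$ depends only on the pullback to a covering on which $v$ has a logarithm. So, by (N2), the member of $\mG_E$ at the node is
\[\psi_v\psi_{uv^k}\mG\is\psi_v\psi_u\mG.\]
In the same way, the member of $\mG_{E'}$ at this node is $\psi_u\psi_v\mG$. The two members agree, by \eqref{node}.

It follows that the members at the first and last nodes are $H$-equivalent. By step 2, they are $L(\mF_c)$ and $L(\mF_{c'})$. This proves the claim and the theorem.\qed

\begin{proof}[Proof of corollary \ref{finite orbits}]
If $H$ acts trivially on the base of an $H$-family, then all its members are isomorphic, by lemmas \ref{rigid} and \ref{constant}. Every other $H$-family with two fixed points has base $\bP^1$, on which $H$ acts by a nontrivial character. Such families give rational equivalences, and they do not exist when $H$ is unipotent. Now apply theorem \ref{solvable}.
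\end{proof}

\appendix
\section{Commuting nearby cycles}

That nearby cycles behave well after a modification of the base is a result of Sabbah \cite{Sa}. We derive the form which we need from the following criterion of Nadler \cite[\S1.1]{N2}. As he notes, it also follows from work of Maisonobe and Kochersperger.

\begin{thm}\label{nadler}
Let $V$ be a complex manifold, and $\Delta^2$ a bidisc with coordinates $u,v$. Let $\mG$ be a constructible complex on $V\times(\Delta^*)^2$, whose singular support lies in a closed conic subanalytic Lagrangian $\Sigma$. Suppose that:
\begin{enumerate}
\item $\Sigma$ contains no nonzero covector pulled back from $(\Delta^*)^2$;
\item the closure of the image of $\Sigma$ in $T^*V\times\Delta^2$ has isotropic fiber over the origin.
\end{enumerate}
Then the base change maps from the two-variable nearby cycles of $\mG$ to $\psi_u\psi_v\mG$ and to $\psi_v\psi_u\mG$ are isomorphisms.
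\end{thm}

It is also shown in \emph{loc. cit.} that the analogue of (2) always holds over a base of dimension one.

\begin{prop}\label{commute}
Let $S$ be a smooth irreducible surface, $Z\subset S$ a closed curve, and $\mG\in D(Y\times S)$. There are a composition of point blow-ups $\pi:S'\to S$ and a simple normal crossings divisor $Z'\supset\pi^{-1}(Z)$ with the following property. At every crossing point, and for all local coordinates with $Z'=\{uv=0\}$,
\[\psi_u\psi_v\pi^*\mG\is\psi_v\psi_u\pi^*\mG.\]
\end{prop}
\begin{proof}
The two base change maps are defined for any $Y$, and they are compatible with open restriction and closed direct image. Cover $Y$ by finitely many affine open sets, and embed each of them in a smooth variety $V$. It suffices to arrange the hypotheses of theorem \ref{nadler} in all these charts at once.

In each chart, choose an algebraic Whitney stratification of $V\times S$ adapted to $\mG$. Let $S^\circ\subset S\setminus Z$ be a dense open subset over which all strata are smooth. Let $\Sigma$ be the union of the conormal bundles of the strata over $S^\circ$. Then (1) holds over $S^\circ$. The image $\Sigma^{\mathrm{rel}}\subset T^*V\times S^\circ$ of $\Sigma$ is the union of the conormal bundles of the fibers of the strata.

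By the flattening theorem \cite{RG}, there is a modification of $S$ over which the closure of $\Sigma^{\mathrm{rel}}$ is flat in every chart. This remains true after further modifications. Since $S$ is a smooth surface, we may take the modification $S'$ to be a composition of point blow-ups. After shrinking $S^\circ$ and blowing up further, $S'\to S$ is an isomorphism over $S^\circ$, and $Z'=S'\setminus S^\circ$ is a simple normal crossings divisor.

Let $x$ be a crossing point. Choose a smooth curve through $x$ which is not contained in $Z'$. The restriction of $\overline{\Sigma^{\mathrm{rel}}}$ to this curve is flat, so its fiber over $x$ lies in the closure of the nearby fibers. By the case of a one-dimensional base, that fiber is isotropic. This is (2).
\end{proof}

\end{document}
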